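\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem*{Def}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Riem}{{\rm Riem}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\loc}{{\rm loc}}

\title[Optimal Regularity for Square Integrable Connections]{Optimal Regularity and Uhlenbeck Compactness for Square Integrable Connections on Tangent Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lower the hypotheses of optimal regularity and Uhlenbeck compactness to square integrable Christoffel symbols. First, a Dini continuous metric of any signature, with connection in $L^2$ and Riemann curvature in $L^p$, is of class $W^{2,p}$ in suitable coordinates, for every $1<p<\infty$ and in every dimension $n\geq2$. The same theorem lifts symmetric affine connections in the Lorentz space $L^{n,1}$, with curvature in $L^p$, to $W^{1,p}$. The theory of Reintjes and Temple requires a connection in $L^s$ with $s>n$, and $p>n/2$. Secondly, our estimate for metrics involves no norm of the given connection, so that a common Dini modulus and an $L^p$ curvature bound imply compactness. Finally, we show that the theorem fails for merely continuous metrics and for $L^n$ connections. It also fails for $p=\infty$: there is a $C^1$ metric with continuous curvature which is not $C^{1,1}$ in any coordinate system.
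\end{abstract}

\maketitle

\section{Introduction}

In this paper we strengthen the two main theorems of Reintjes and Temple in \cite{RT}. Their optimal regularity theorem asserts that a connection $\Gamma\in L^{2p}$ with $\Riem(\Gamma)\in L^p$, $p>\max\{n/2,2\}$, becomes $W^{1,p}$ after a local change of coordinates. First, we prove that for the connection of a H\"older or Dini continuous metric it suffices to assume $\Gamma\in L^2$, whatever the dimension and the signature, and that every exponent $1<p<\infty$ is allowed. Square integrability is the standard condition under which $\Riem(\Gamma)=d\Gamma+\Gamma\wedge\Gamma$ is defined as a distribution \cite{GT}. For connections which come from no metric we reach the scale invariant space $L^{n,1}$, which on bounded sets contains every $L^s$ with $s>n$. Both statements are cases of Theorem \ref{Thm_main}.

Secondly, the compactness theorem in \cite{RT} assumes a uniform $L^\infty$ bound on the connections and a uniform $L^p$ bound on the curvatures, $p>n$. Theorem \ref{Thm_compact} allows any $p>1$. For metrics it replaces the bound on the connections by a common Dini modulus of continuity, which involves no derivative of the metrics. Theorem \ref{Thm_sharp} shows that the Dini condition, the space $L^{n,1}$ and the restriction $p<\infty$ are real limits of optimal regularity.

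We do not use the RT-equations of \cite{RT}. We look instead for coordinates $y$ in which the \emph{Euclidean} trace of the connection vanishes,
\begin{equation}\label{gauge}
\sum_{a}(\Gamma_y)^c_{aa}=0,\qquad c=1,\dots,n,
\end{equation}
and call them \emph{trace-free coordinates}. For the map $x=\phi(y)$, this is the equation of a harmonic map from Euclidean space,
\begin{equation}\label{harmonic}
\Delta\phi^k+\sum_a\Gamma^k_{ij}(\phi)\,\partial_a\phi^i\partial_a\phi^j=0,
\end{equation}
which is elliptic for every connection. Two observations make \eqref{gauge} usable when $\Gamma$ is only in $L^2$. After an index is lowered with the metric, \eqref{gauge} is in divergence form and can be solved using only the modulus of continuity of the metric. Then, in trace-free coordinates, $\Gamma_y$ solves a div-curl system with a source quadratic in $\Gamma_y$. This system is supercritical for $n>2$. However, $\Gamma_y$ is close to the gradient of a function of small oscillation, and this suffices to absorb the quadratic term.

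\vspace{.2cm}\noindent{\bf Outline of the Paper:}
Section \ref{Sec_context} discusses earlier work. The main theorems are stated in Section \ref{Sec_results} and applied in Section \ref{Sec_appl}. After the preliminaries of Section \ref{Sec_prelim}, Section \ref{Sec_gauge} reduces the problem to a regularity theorem and an existence theorem, proven in Sections \ref{Sec_reg} and \ref{Sec_exist}. Section \ref{Sec_proofs} combines them, and Section \ref{Sec_examples} contains the counterexamples. The standard results we quote are listed in the appendix.

\section{The mathematical context}\label{Sec_context}

\subsection{The problem of optimal regularity}
For Riemannian metrics, harmonic coordinates give optimal regularity \cite{SS,DK}. Recent versions for rough Riemannian metrics with two weak derivatives are in \cite{ACR,MR}. In Lorentzian signature, Anderson \cite{An} and Chen and LeFloch \cite{CL} obtained $W^{2,p}$ bounds under further geometric hypotheses, and Braun \cite{Br} has used a different elliptic gauge to study isometries of rough spacetimes.

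To our knowledge, the strongest results for general signature and general connections are \cite{RT} and its sequel \cite{RTess}. The sequel treats $\Gamma,\Riem(\Gamma)\in L^p$ with $p>n$ (and $p>4$ if $n\le3$), together with higher derivatives and global atlases. This theory is the basis of recent work on cosmic censorship \cite{Re} and on Hawking's singularity theorem \cite{KRSV}. Throughout, the connection is integrable to a power above $n$, so that it becomes small when a small ball is rescaled to unit size. An $L^2$ connection does not have this property when $n>2$.

The case $p=\infty$ is left open in \cite{RT,RTess}. In the Riemannian setting, Kapovitch and Lytchak \cite{KL} ask whether two sided curvature bounds imply the existence of coordinates in which the metric is $C^{1,1}$. They point out that the folklore counterexample only rules out harmonic coordinates. Theorem \ref{Thm_sharp}(i) gives a negative answer.

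\subsection{Uhlenbeck compactness}
Uhlenbeck \cite{U} bounds a connection with compact structure group by its curvature, after passing to a gauge in which it is divergence free. For a symmetric affine connection, \eqref{gauge} plays the role of this gauge, because it expresses the divergence of $\Gamma$ through $d\Gamma$; see \eqref{div} below.

\subsection{Sources of the method}
Imposing a divergence condition in the \emph{new} coordinates is Malgrange's device \cite{Ma}, which Street and Yao \cite{SY} used to regularize rough frames. For a metric, \eqref{gauge} is the Bianchi gauge known from the study of Einstein metrics \cite{Bi}, here taken relative to the Euclidean metric regardless of the signature of $g$. The use of small oscillation against quadratic gradient terms goes back to \cite{LU}. Our level set argument follows Gehring \cite{Ge} and Caffarelli and Peral \cite{CP}. Lemma \ref{Lemma_linear} is a standard Dini mean oscillation estimate, cf.\ \cite{DoK}.

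Our first counterexample rests on the existence of continuous functions which are not divergences of Lipschitz fields \cite{Pr,Mc}, a known consequence of Ornstein's theorem \cite{Or}. Cheng \cite{Ch} uses a related obstruction for isometric immersions. The second counterexample starts from a Lorentzian version of John's spiral \cite{Jo}.

\section{Statement of the main results}\label{Sec_results}

\subsection{Optimal regularity}
Let $\Omega\subset\R^n$ be open and bounded, $n\ge2$, and let $\Gamma\in L^2(\Omega)$ be the components of an affine connection, $\nabla_i\partial_j=\Gamma^k_{ij}\partial_k$. We reserve $\nabla$ for the covariant derivative, and write $\partial$ or $D$ for ordinary derivatives. All norms are taken on components, and $B_r$ is the ball of radius $r$ about $0$. The torsion is $T^k_{ij}=\Gamma^k_{ij}-\Gamma^k_{ji}$. Both $\nabla T$ and the curvature
\[
R^k_{\ lij}=\partial_i\Gamma^k_{jl}-\partial_j\Gamma^k_{il}+\Gamma^k_{im}\Gamma^m_{jl}-\Gamma^k_{jm}\Gamma^m_{il}
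\]
are well defined distributions. We set
\[
\cR=(\Riem(\Gamma),\nabla T),
\]
so that $\cR$ is just the curvature when $\Gamma$ is symmetric.

A \emph{coordinate transformation} is a $C^1$ diffeomorphism $x=\phi(y)$ of class $W^{2,2}_\loc$. Such maps are closed under inversion and composition, and they preserve $L^2_\loc$ connections under the transformation law
\begin{equation}\label{law}
\partial_c\phi^k\,(\Gamma_y)^c_{ab}=\partial_a\partial_b\phi^k+\Gamma^k_{ij}(\phi)\,\partial_a\phi^i\partial_b\phi^j .
\end{equation}
The simplest form of our result is the following.

\vspace{.2cm}\noindent{\bf Theorem \ref{Thm_main}$'$.} {\it Let $g\in W^{1,2}(\Omega)$ be a H\"older continuous nondegenerate metric of any signature, with $\Riem(g)\in L^p(\Omega)$ for some $1<p<\infty$. Then near each point there is a coordinate transformation after which $g\in W^{2,p}$.}
\vspace{.2cm}

For the general statement, let $\sigma^*$ denote the decreasing rearrangement of a function $\sigma$, so that $\|\sigma\|_{L^{n,1}}=\int_0^\infty t^{1/n-1}\sigma^*(t)\,dt$. A \emph{Dini modulus} is a function $\omega:(0,1]\to(0,\infty)$ such that, for all $r,s\in(0,1]$,
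\begin{equation}\label{modulus}
\bar\omega(r)\equiv\int_0^r\omega(t)\frac{dt}{t}<\infty,\qquad \omega(s)\le\max\{s/r,\,r/s\}^{1/4}\,\omega(r).
\end{equation}

\begin{Def}
Let $M\geq 1$ and let $\omega$ be a Dini modulus. A connection $\Gamma\in L^2(\Omega)$ is \emph{admissible} with data $(M,\omega)$ if there is a symmetric tensor $g_{ij}$ on $\Omega$, with $|g|,|g^{-1}|\le M$ and $\nabla g\in L^1_\loc$, such that $\sigma\equiv|\nabla g|+|T|$ and $g$ satisfy, for $0<r\le1$,
\begin{equation}\label{admissible}
r\,\sigma^*(r^n)\le\omega(r),\qquad |g(x)-g(x')|\le\omega(r)\ \text{ if }|x-x'|\le r .
\end{equation}
\end{Def}

Condition \eqref{admissible} holds for some $\omega$ exactly when $g$ is Dini continuous and $\sigma\in L^{n,1}$. Indeed, if $\omega_g$ is the modulus of continuity of $g$, these two properties say that $a_j=\omega_g(2^{-j})+2^{-j}\sigma^*(2^{-n(j+1)})$ is summable, and one may take
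\[
\omega(r)=r^{1/4}+2\sum_{j\ge0}a_j\min\{2^jr,\,2^{-j}/r\}^{1/4}.
\]
Since $L^{n,1}(\Omega)\subset L^2(\Omega)$, we always have $g\in W^{1,2}(\Omega)$. There are two main examples.
\begin{enumerate}
\item[(a)] The Levi-Civita connection of a Dini continuous, uniformly nondegenerate metric $g\in W^{1,2}$ is admissible, with $\sigma=0$.
\item[(b)] Every $\Gamma\in L^{n,1}$ is admissible, with $g_{ij}=\delta_{ij}$ and $\sigma\le C|\Gamma|$. A bound on $\|\Gamma\|_{L^s}$ with $s>n$ fixes the data.
\end{enumerate}

\begin{Thm}\label{Thm_main}
Let $\Gamma\in L^2(\Omega)$ be admissible with data $(M,\omega)$, and let $q\in\Omega$. There are $\rho>0$ and a coordinate transformation $x=\phi(y)$ from $B_{2\rho}$ into $\Omega$, with $\phi(0)=q$, such that the following holds.

\noindent{\bf (i)} The coordinates $y$ are trace-free and $|D\phi-I|\le\frac14$. The radius $\rho$ and a modulus of continuity of $D\phi$ depend only on $n,M,\omega$ and ${\rm dist}(q,\partial\Omega)$.

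\noindent{\bf (ii)} For every $1<p<\infty$ such that $\cR\in L^p(\Omega)$, we have $\Gamma_y\in W^{1,p}\cap L^{2p}(B_\rho)$ and
\begin{equation}\label{estimate}
\|\Gamma_y\|_{W^{1,p}(B_\rho)}+\|\Gamma_y\|^2_{L^{2p}(B_\rho)}\le C\big(1+\|\cR\|_{L^p(\Omega)}\big),
\end{equation}
where $C$ depends only on $p,n,M,\omega$ and ${\rm dist}(q,\partial\Omega)$. If $\nabla g=0$, the same bound holds for $\|\phi^*g\|_{W^{2,p}(B_\rho)}$.

\noindent{\bf (iii)} Let $m\ge1$ and $n<p<\infty$. If a coordinate transformation $z=\psi(y)$ on an open set $V\subset B_{2\rho}$ gives $\Gamma_z\in W^{m,p}_\loc$, then $\psi\in W^{m+2,p}_\loc(V)$ and $\Gamma_y\in W^{m,p}_\loc(V)$.
\end{Thm}

Neither $\rho$ nor $C$ depends on $\|\Gamma\|_{L^2}$, and one chart serves for all $p$ and $m$. By Lemma \ref{Lemma_cov}, the condition $\cR\in L^p$ is also locally necessary for $\Gamma_y\in W^{1,p}\cap L^{2p}$.

Example (a) gives Theorem \ref{Thm_main}$'$. Example (b) contains the symmetric connections of \cite[Theorem 3.1]{RT}, and for these \eqref{law} gives $\phi\in W^{2,2p}(B_\rho)$, as in that theorem. The statement in \cite{RT} does not mention torsion. Theorem \ref{Thm_sharp}(iii) shows that it has to be read for symmetric connections, or with a hypothesis on $T$.

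\subsection{Uhlenbeck compactness}

\begin{Thm}\label{Thm_compact}
Let $\Gamma_i\in L^2(\Omega)$ be admissible with common data $(M,\omega)$, and let $\cR_i$ be bounded in $L^p(\Omega)$ for some $1<p<\infty$. Let $\phi_i$ be the transformations of Theorem \ref{Thm_main} at $q\in\Omega$, and $\Gamma_{y_i}$ the transformed connections. Then, along a subsequence:

\noindent{\bf (i)} $\phi_i$ converges in $C^1(\overline{B_\rho})$ to a $C^1$ diffeomorphism $\phi$.

\noindent{\bf (ii)} $\Gamma_{y_i}$ converges to a connection $\Gamma_\infty$, weakly in $W^{1,p}(B_\rho)$ and strongly in $L^s(B_\rho)$ for all $s<2p$. Moreover $\Riem(\Gamma_{y_i})\rightharpoonup\Riem(\Gamma_\infty)$ in $L^p(B_\rho)$.

\noindent{\bf (iii)} In the case of example (a), the metrics $g_i$ converge locally uniformly to a metric $g$, we have $\phi_i^*g_i\rightharpoonup\phi^*g$ in $W^{2,p}(B_\rho)$, and $\Gamma_\infty$ is the Levi-Civita connection of $\phi^*g$.

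\noindent{\bf (iv)} If $\Gamma_i\rightharpoonup\Gamma$ in $L^2(\Omega)$, then $\phi\in W^{2,2}(B_\rho)$ and $\Gamma_\infty$ is the transform of $\Gamma$ by $\phi$.
\end{Thm}

\subsection{Sharpness}

\begin{Thm}\label{Thm_sharp}
{\bf (i)} There is a $C^1$ metric on $\R^n$ with continuous curvature, such that no coordinate transformation near $0$ makes its connection Lipschitz continuous. It can be taken Riemannian for $n\ge2$, and Lorentzian for $n\ge3$.

\noindent{\bf (ii)} Let $n\ge3$ and $n/2<p<\infty$. There is a Lorentzian metric $g$ near $0$ with $\Riem(g)\in L^p$ and
\begin{equation}\label{logs}
|g(x)-g(x')|\le\frac{C}{\log(1/|x-x'|)},\qquad|\partial g(x)|\le\frac{C}{|x|\log(1/|x|)},
\end{equation}
such that no coordinate transformation near $0$ gives $\Gamma_y\in W^{1,p}$. This remains true if one admits all homeomorphisms $\phi\in W^{1,s}$, $s>n$, which fix $0$ and are coordinate transformations away from $0$.

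\noindent{\bf (iii)} There is a non-symmetric $\Gamma\in L^\infty$ with $d\Gamma=0$ and $\Riem(\Gamma)=0$, such that no coordinate transformation near $0$ gives $\Gamma_y\in W^{1,1}$.
\end{Thm}

The connection in (ii) lies in $L^n$. If either logarithm in \eqref{logs} is raised to a power greater than one, then Theorem \ref{Thm_main} applies. We do not know whether merely continuous $W^{1,2}$ metrics can be regularized with a loss in the exponent $p$. We also make no claim that the example in (i) can be realized by a shock wave solution of the Einstein-Euler equations.

\section{Applications}\label{Sec_appl}

\begin{Corollary}
Let $g\in W^{1,2}_\loc$ be a locally Dini continuous metric on a manifold, with $\Riem(g)\in L^p_\loc$, $n<p<\infty$. There is a $W^{3,p}_\loc$ atlas, $C^1$ compatible with the given one, in which $g\in W^{2,p}_\loc\subset C^{1,1-n/p}_\loc$.
\end{Corollary}

\begin{proof}
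Take the charts $B_\rho$ of Theorem \ref{Thm_main}, and apply part (iii) with $m=1$ to their transition maps.
\end{proof}

Thus a spacetime with no $C^1$ extension has no Dini continuous extension with square integrable connection and curvature in $L^p_\loc$, $p>n$; compare \cite{Re}. The next corollary removes the bound on the connections, and the restriction $p>n$, from the compactness result for the vacuum equations in \cite[Section 4]{RT}.

\begin{Corollary}
Let $g_i\in W^{1,2}(\Omega)$ be metrics with $g_i,g_i^{-1}$ bounded in $C^{0,\alpha}$ and $\Riem(g_i)$ bounded in $L^p$, for some $\alpha>0$ and $1<p<\infty$. If ${\rm Ric}(g_i)\rightharpoonup0$ in $L^p$, then every uniform limit of a subsequence is locally $C^1$ isometric to a $W^{2,p}$ solution of ${\rm Ric}=0$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{Thm_compact}. The tensors $\phi_i^*{\rm Ric}(g_i)$ converge weakly to ${\rm Ric}(\phi^*g)$ by (ii) and (iii). They converge weakly to zero by (i) and a change of variables.
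\end{proof}

\section{Preliminaries - Calculus for square integrable connections}\label{Sec_prelim}

We write $(f)_B$ for the mean of $f$ over a ball $B$, and $\lambda B$ for the concentric ball with $\lambda$ times the radius. The fundamental solution of $\Delta$ is denoted by $\Phi$. For a vector field $A$ we set $(\Curl A)_{ij}=\partial_iA_j-\partial_jA_i$. Unless stated otherwise, constants $C$ depend only on $n$ and $M$.

\begin{Lemma}\label{Lemma_cov}
Let $\Gamma\in L^2_\loc$. If $\Riem(\Gamma)\in L^1_\loc$, then it transforms as a tensor under coordinate transformations. The same holds for $\nabla Z$, if $Z\in L^2_\loc$ is a tensor with $\nabla Z\in L^1_\loc$.
\end{Lemma}

\begin{proof}
All spaces are local. Put $P=D\phi$ and regard $\Gamma$ as the matrix of $1$-forms $\Gamma^k_{ij}dx^i$. Then \eqref{law} reads $\Gamma_y=P^{-1}(\phi^*\Gamma)P+P^{-1}dP$. Since $d\Gamma\in L^1$, mollifying $\Gamma$ gives $d(\phi^*\Gamma)=\phi^*d\Gamma$. If $a\in W^{1,2}\cap L^\infty$ and $\alpha\in L^2$ is a form with $d\alpha\in L^1$, mollifying $\alpha$ gives $d(a\alpha)=da\wedge\alpha+a\,d\alpha$. The entries of $P$ and $P^{-1}$ lie in the algebra $W^{1,2}\cap L^\infty$. So each step in the classical computation of $d\Gamma_y+\Gamma_y\wedge\Gamma_y$ is valid.

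For the second claim, note that $Z\in W^{1,1}\cap L^2$. This class is preserved by composition with $\phi$ and by multiplication with $W^{1,2}\cap L^\infty$, with the usual chain and product rules.
\end{proof}

Next, let $\gamma$ be any symmetric matrix, and put $A_{ijk}=\gamma_{km}\Gamma^m_{ij}+\gamma_{jm}\Gamma^m_{ik}$. Direct substitution gives
\begin{equation}\label{algebra}
2\gamma_{km}\Gamma^m_{ij}=A_{ijk}+A_{jik}-A_{kij}+\gamma_{km}T^m_{ij}-\gamma_{jm}T^m_{ik}-\gamma_{im}T^m_{jk}.
\end{equation}
For $\gamma=g$ we have $A_{ijk}=\partial_ig_{jk}-\nabla_ig_{jk}$, and therefore
\begin{equation}\label{Christoffel}
g_{km}\Gamma^m_{ij}=\tfrac12\big(\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij}\big)+S_{kij},\qquad|S|\le C\sigma .
\end{equation}
Here $S$ is a fixed linear expression in $\nabla g$ and $gT$, so it is a tensor by Lemma \ref{Lemma_cov}.

Finally, extend $\sigma$ by zero. Every ball $B$ of radius $r\le1$ satisfies
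\begin{equation}\label{sigma}
r\,\big((\sigma^{3/2})_B\big)^{2/3}\le C\omega(r),\qquad\|\sigma\|_{L^{n,1}(B)}\le C\bar\omega(r),\qquad4\omega(r)\le\bar\omega(r).
\end{equation}
The last two bounds are immediate from \eqref{admissible} and \eqref{modulus}. For the first, these give
\[
\int_B\sigma^{3/2}\le C\int_0^r\sigma^*(s^n)^{3/2}s^{n-1}ds\le C\omega(r)^{3/2}\int_0^r(r/s)^{3/8}s^{n-5/2}ds,
\]
and the last integral equals $Cr^{n-3/2}$ because $n>15/8$.

\section{Trace-free coordinates and resulting optimal regularity}\label{Sec_gauge}

Suppose that $\Gamma\in L^2$ satisfies $\sum_i\Gamma^k_{ii}=0$ and that $\cR\in L^1$. Put
\[
U=|\Gamma|^2+|\cR|.
\]
For fixed $k,l$ consider the vector field $\Gamma^k_{\bullet l}=(\Gamma^k_{il})_{i=1}^n$. Its curl is $R^k_{\ lij}+O(|\Gamma|^2)$. Its divergence is
\begin{equation}\label{div}
\begin{aligned}
\sum_i\partial_i\Gamma^k_{il}&=\sum_i\partial_iT^k_{il}+\sum_i\big(\partial_i\Gamma^k_{li}-\partial_l\Gamma^k_{ii}\big)\\
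&=\sum_i\big(\nabla_iT^k_{il}+R^k_{\ iil}\big)+O(|\Gamma|^2),
\end{aligned}
\end{equation}
where the trace condition is used in the first line. So the following distributions are $L^1$ functions, and
\begin{equation}\label{system}
|\Div\Gamma^k_{\bullet l}|+|\Curl\Gamma^k_{\bullet l}|+|\partial T|\le CU .
\end{equation}
Theorem \ref{Thm_main} will follow from the next two theorems.

\begin{Thm}\label{Thm_reg}
Let $1<p<\infty$ and $M\ge1$. There are $\epsilon\in(0,1]$ and $C$, depending only on $n,M,p$, with the following property. Let $\Gamma\in L^2(B_4)$ satisfy $\sum_i\Gamma^k_{ii}=0$ and $\cR\in L^p(B_4)$. Assume there are a symmetric tensor $g$ and a constant symmetric matrix $\eta$, with $|\eta|,|\eta^{-1}|\le M$, such that
\begin{equation}\label{small}
\|g-\eta\|_{L^\infty(B_4)}+\big\||\nabla g|+|T|\big\|_{L^{n,1}(B_4)}\le\epsilon .
\end{equation}
Then
\[
\|\Gamma\|_{W^{1,p}(B_{1/2})}+\|\Gamma\|^2_{L^{2p}(B_1)}\le C\big(1+\|\cR\|_{L^p(B_4)}\big).
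\]
\end{Thm}

\begin{Thm}\label{Thm_exist}
For every admissible $\Gamma$ and every $q\in\Omega$ there is a coordinate transformation $\phi:B_{2\rho}\to\Omega$, with $\phi(0)=q$, which satisfies Theorem \ref{Thm_main}(i).
\end{Thm}

\section{Regularity in trace-free coordinates - Proof of Theorem \ref{Thm_reg}}\label{Sec_reg}

The main step is the following lemma. It assumes no smallness of $\Gamma$ in $L^2$.

\begin{Lemma}\label{Lemma_key}
Assume the hypotheses of Theorem \ref{Thm_reg} with any $\epsilon\le1$. There is $K\ge1$, depending only on $n$ and $M$, such that every ball $B$ of radius $r$ with $2B\subset B_4$ satisfies
\begin{align}
\int_B|\Gamma|^2&\le K\epsilon\Big(\int_{2B}U+r^{n-2}\Big),\label{key1}\\
\int_B\big(|\Gamma|^2-K\,(U)_{2B}\big)_+&\le K\sqrt\epsilon\int_{2B}U.\label{key2}
\end{align}
\end{Lemma}

\begin{proof}
Let $z$ be the center of $B$. Replacing $\Gamma$ and $g$ by $r\Gamma(z+r\,\cdot)$ and $g(z+r\,\cdot)$ replaces $U$ by $r^2U(z+r\,\cdot)$ and preserves the norms in \eqref{small}. So we may take $B=B_1$. Put $e=\int_{B_2}U$.

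Let $A$ range over the finitely many vector fields
\[
A_i=\eta_{km}\Gamma^m_{il}+\eta_{lm}\Gamma^m_{ik}\qquad\text{and}\qquad A_i=\eta_{km}T^m_{il}\qquad(k,l\text{ fixed}).
\]
We have $|A|\le C|\Gamma|$, and \eqref{algebra} with $\gamma=\eta$ gives $|\Gamma|^2\le C\sum_A|A|^2$. By \eqref{system}, $\Div A$ and $\Curl A$ have norm at most $Ce$ in $L^1(B_2)$. Moreover
\begin{equation}\label{potential}
A=Dh+N+E,\qquad|h|\le\epsilon,\quad\|N\|_{L^{n,1}}\le C\epsilon,\quad|E|\le C\epsilon|\Gamma|,
\end{equation}
with $h\in W^{1,2}$. For fields of the first kind, take $h=g_{kl}-\eta_{kl}$ and $N_i=-\nabla_ig_{kl}$. For those of the second kind, take $N=A$, $h=0$ and $E=0$.

Fix $\zeta\in C_c^\infty(B_{3/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Let $Z\in L^2(B_{3/2})$ be a vector field with $\Div Z\in L^1$. Mollifying $h$ shows that
\[
\int\zeta^2Z\cdot Dh=-\int h\,\big(\zeta^2\Div Z+Z\cdot D\zeta^2\big).
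\]
With $n'=n/(n-1)$, \eqref{potential} and (A1) therefore give
\begin{equation}\label{pairing}
\Big|\int\zeta^2Z\cdot A\Big|\le C\epsilon\big(\|\Div Z\|_{L^1}+\|Z\|_{L^{n',\infty}}+\sqrt e\,\|Z\|_{L^2}\big),
\end{equation}
where the norms are taken on $B_{3/2}$.

Now split $A=V+W$, with
\[
W_j=\partial_j\Phi*(1_{B_2}\Div A)+\sum_i\partial_i\Phi*\big(1_{B_2}(\Curl A)_{ij}\big).
\]
By (A2), $\|W\|_{L^{n',\infty}}\le Ce$. In $B_2$ we have $\Delta W=\Delta A$, and $\Div W=\Div A$ by antisymmetry of the curl. Hence $V$ is harmonic in $B_2$, and
\[
\sup_{B_{3/2}}|V|\le C\|A-W\|_{L^1(B_2)}\le C(\sqrt e+e).
\]
In particular $W\in L^2(B_{3/2})$ and $\|A\|_{L^{n',\infty}(B_{3/2})}\le C(\sqrt e+e)$. Taking $Z=A$ in \eqref{pairing} and summing over $A$, we get
\begin{equation}\label{Cacc}
\int_{B_1}|\Gamma|^2\le C\epsilon(e+\sqrt e).
\end{equation}
This proves \eqref{key1}. If $e\ge\epsilon$, the right hand side of \eqref{Cacc} is at most $C\sqrt\epsilon\,e$, which proves \eqref{key2} in that case.

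If $e<\epsilon$, then $|V|\le C\sqrt e$ on $B_{3/2}$ and $\|W\|_{L^2(B_{3/2})}\le C\sqrt e$. Taking $Z=W$ in \eqref{pairing},
\[
\int\zeta^2|W|^2=\int\zeta^2W\cdot A-\int\zeta^2W\cdot V\le C\epsilon e+Ce^{3/2}\le C\sqrt\epsilon\,e .
\]
Since $|\Gamma|^2\le Ce+C\sum_A|W|^2$ on $B_1$, \eqref{key2} follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_reg}]
Write $G=|\Gamma|^2$ and $F=|\cR|$, so that $U=G+F$.

\emph{Step 1: the $L^2$ bound.} Let $\Theta$ be the supremum of $\int_BG$ over all balls with $2B\subset B_4$. It is finite. Such a ball $B$, of radius $r$, is covered by $C(n)$ balls $B'$ of radius $r/4$ centered in $B$, and each satisfies $4B'\subset B_4$. Applying \eqref{key1} to the balls $B'$ gives $\Theta\le C\epsilon(\Theta+\|F\|_{L^1}+1)$. For small $\epsilon$ we conclude that
\begin{equation}\label{L2}
\int_{B_2}U\le C\big(1+\|F\|_{L^1(B_4)}\big).
\end{equation}

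\emph{Step 2: a level set inequality.} Let $1\le s<t\le2$, and put
\[
\lambda_0=\frac{10^n}{|B_1|(t-s)^n}\int_{B_2}U .
\]
Then $(U)_{B_r(z)}\le\lambda_0$ whenever $z\in B_s$ and $(t-s)/10\le r\le t-s$. Let $\lambda>\lambda_0$. For each Lebesgue point $z\in B_s$ with $U(z)>\lambda$, there is a largest $r\le t-s$ with $(U)_{B_r(z)}=\lambda$. It satisfies $10r<t-s$ and $(U)_{B_{10r}(z)}\le\lambda$. By Vitali's lemma there are disjoint balls $B^j$ of this kind such that the $5B^j$ cover almost all of $B_s\cap\{U>\lambda\}$. From $(U)_{B^j}=\lambda$ we get
\[
\lambda|B^j|\le2\int_{B^j\cap\{U>\lambda/2\}}U.
\]
Now \eqref{key2}, applied to $5B^j$, yields
\begin{align*}
\int_{B_s\cap\{G>2K\lambda\}}G&\le2\sum_j\int_{5B^j}(G-K\lambda)_+\\
&\le C\sqrt\epsilon\sum_j\lambda|B^j|\le C\sqrt\epsilon\int_{B_t\cap\{U>\lambda/2\}}U .
\end{align*}
Since $U\le2\max\{G,F\}$, it follows that
\begin{equation}\label{level}
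\int_{B_s\cap\{U>4K\lambda\}}U\le C\sqrt\epsilon\int_{B_t\cap\{U>\lambda/2\}}U+2\int_{B_2\cap\{F>\lambda\}}F .
\end{equation}

\emph{Step 3: higher integrability.} For $L>0$ put $\mathcal I(s)=\int_{B_s}U\min\{U,L\}^{p-1}$, a bounded function of $s\in[1,2]$. Multiply \eqref{level} by $\lambda^{p-2}$ and integrate over $0<\lambda<L$. For $\lambda\le\lambda_0$, use instead the trivial bound $\int_{B_2}U$ for the left hand side. By Fubini's theorem,
\[
\mathcal I(s)\le C_p\sqrt\epsilon\,\mathcal I(t)+C_p\int_{B_2}F^p+C_p(t-s)^{-n(p-1)}\Big(\int_{B_2}U\Big)^p,
\]
where $C_p$ depends only on $n,M,p$. Choose $\epsilon$ so that also $C_p\sqrt\epsilon\le2^{-np}$, and iterate along the radii $2-2^{-j}$, $j\geq 0$. The resulting series converges and bounds $\mathcal I(1)$ independently of $L$. Letting $L\to\infty$ and using \eqref{L2}, we obtain
\[
\|U\|_{L^p(B_1)}\le C_p\big(1+\|F\|_{L^p(B_4)}\big).
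\]
This is the $L^{2p}$ bound on $\Gamma$. The $W^{1,p}$ bound follows from \eqref{system} and (A4).
\end{proof}

\section{Existence theory for trace-free coordinates - Proof of Theorem \ref{Thm_exist}}\label{Sec_exist}

\subsection{Rescaling}
Translate $q$ to $0$, and let $8\rho\le\min\{1,{\rm dist}(q,\partial\Omega)\}$. Replace $\Gamma$ and $g$ by $\rho\Gamma(\rho\,\cdot)$ and $g(\rho\,\cdot)$. In this section we put
\[
\eta=g(0),\qquad\tau=\bar\omega(\rho),\qquad\mu(r)=\frac{\omega(\rho r)}{\tau}+r^{1/4}.
\]
Then $\tau\to0$ as $\rho\to0$, and $\mu$ is a Dini modulus with $\bar\mu(1)=5$ and $r^{1/4}\le\mu(r)\le\frac54$. For this reason the constants $C$ below do not depend on $\rho$ or $\omega$.

Write $\|f\|_B=\big((|f|^{3/2})_B\big)^{2/3}$. With suprema over all balls $B\subset\R^n$ of radius $r\le1$, define
\[
[f]=\sup_B\frac{\inf_c\|f-c\|_B}{\mu(r)},\qquad\|f\|_X=\|f\|_{L^\infty}+[f],\qquad\|f\|_Y=\sup_B\frac{r\|f\|_B}{\mu(r)} .
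\]
Bounded Lipschitz functions lie in $X$. Taking for $c$ a product of means shows that $\|f_1f_2\|_X\le C\|f_1\|_X\|f_2\|_X$. The means of $f$ over $B_r(z)$ and $B_{r/2}(z)$ differ by at most $C[f]\mu(r)$. Summing over dyadic radii, we see that $f$ has a continuous representative when $[f]<\infty$, with
\begin{equation}\label{cont}
|f(z)|\le\|f\|_{B_1(z)}+C[f],\qquad|f(z)-f(z')|\le C[f]\,\bar\mu(|z-z'|)
\end{equation}
for $|z-z'|\le\frac12$.

\subsection{The linear estimate}

\begin{Lemma}\label{Lemma_linear}
Let $H\in X$ and $f\in Y$ vanish outside $B_3$, and let $v=\partial_a\Phi*H+\Phi*f$. Then $v\in C^1(\R^n)$ and $\|Dv\|_X\le C(\|H\|_X+\|f\|_Y)$.
\end{Lemma}

\begin{proof}
Assume $\|H\|_X+\|f\|_Y=1$. By (A3) and Young's inequality, $\|Dv\|_{B_1(z)}\le C$ for all $z$. Fix $z$ and put $\beta(r)=\inf_c\|Dv-c\|_{B_r(z)}$. For $B=B_r(z)$ with $r\le1$, let
\[
w=\partial_a\Phi*\big(1_B(H-(H)_B)\big)+\Phi*(1_Bf).
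\]
The same two inequalities give $\|Dw\|_B\le C\mu(r)$. Since $v-w$ is harmonic in $B$, for $\theta\le\frac12$ we obtain
\[
\beta(\theta r)\le C_0\theta\beta(r)+C\theta^{-n}\mu(r).
\]
Fix $\theta$ with $C_0\theta\le\frac12\theta^{1/4}$. As $\mu(\theta r)\ge\theta^{1/4}\mu(r)$, we have
\[
\frac{\beta(\theta r)}{\mu(\theta r)}\le\frac12\,\frac{\beta(r)}{\mu(r)}+C .
\]
Since $\beta/\mu\le C$ on $[\theta,1]$, it follows that $[Dv]\le C$. Now apply \eqref{cont}.
\end{proof}

\subsection{The equation in divergence form}
Let $h=(g-\eta)\circ\pi$, where $\pi$ is the nearest point projection of $\R^n$ onto $\overline{B_4}$. Set the tensor $S$ of \eqref{Christoffel} equal to zero outside $B_4$. By \eqref{admissible} and \eqref{sigma}, we have $|h|\le\tau$ and $\|S\|_Y\le C\tau$, and $|h(x)-h(x')|\le\tau\mu(r)$ for $|x-x'|\le r\le1$.

For $\delta\le\frac14$ and $L>0$, let
\[
\mathcal K=\big\{u\in C^1(\R^n,\R^n):\ u(0)=0,\ \|Du\|_X\le\delta,\ \|D^2u\|_{L^2(\R^n)}\le L\big\}.
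\]
This set is convex and nonempty. It is compact in $C^1_\loc(\R^n)$, by \eqref{cont} and lower semicontinuity of the norms.

For $u\in\mathcal K$, the map $\phi(y)=y+u(y)$ is a coordinate transformation of $\R^n$ with $\phi(B_3)\subset B_4$. Both $\phi$ and $\phi^{-1}$ are $2$-Lipschitz, and therefore
\begin{equation}\label{comp}
\|h\circ\phi\|_X+\|S\circ\phi\|_Y\le C\tau .
\end{equation}
Put $v_b=\eta_{bk}u^k$ and
\begin{align*}
H_{ab}&=\eta_{ij}\,\partial_au^i\partial_bu^j+h_{ij}(\phi)\,\partial_a\phi^i\partial_b\phi^j,\\
f_c&=\sum_aS_{kij}(\phi)\,\partial_c\phi^k\partial_a\phi^i\partial_a\phi^j .
\end{align*}
On $B_3$, the tensor $g_y=\phi^*g$ has components $\eta_{ab}+\partial_av_b+\partial_bv_a+H_{ab}$. Insert this into \eqref{Christoffel}, written in $y$-coordinates, and take the Euclidean trace. The terms $\partial_c\Div v$ cancel, and we find
\begin{equation}\label{divform}
(g_y)_{cd}\sum_a(\Gamma_y)^d_{aa}=\Delta v_c+\sum_a\big(\partial_aH_{ac}-\tfrac12\partial_cH_{aa}\big)+f_c .
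\end{equation}

\subsection{The fixed point}
Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$. Define $\mathcal Tu=\eta^{-1}(w-w(0))$, where
\[
w_c=-\Phi*\Big(\sum_a\big(\partial_a(\chi H_{ac})-\tfrac12\partial_c(\chi H_{aa})\big)+\chi f_c\Big).
\]
By \eqref{comp}, $\|\chi H\|_X+\|\chi f\|_Y\le C(\delta^2+\tau)$. On $B_3$ the chain rule gives
\[
|D(\chi H)|\le C(\delta+\tau)|D^2u|+C|\partial g|\circ\phi+C.
\]
So Lemma \ref{Lemma_linear} and (A3) yield a constant $C_1=C_1(n,M)$ with
\begin{align*}
\|D\mathcal Tu\|_X&\le C_1(\delta^2+\tau),\\
\|D^2\mathcal Tu\|_{L^2}&\le C_1(\delta+\tau)L+C_1\big(1+\|\partial g\|_{L^2(B_4)}+\|S\|_{L^2}\big).
\end{align*}
Take $\delta=2C_1\tau$, and choose $\rho$ so small that $\delta\le\frac14$ and $C_1(\delta+\tau)\le\frac12$. Then take $L=2C_1(1+\|\partial g\|_{L^2(B_4)}+\|S\|_{L^2})$. With these choices $\mathcal T$ maps $\mathcal K$ into itself. Note that $L$ is chosen after $\rho$ and $\delta$, and has no influence on them.

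To see that $\mathcal T$ is continuous, let $u_j\to u$ in $\mathcal K$. The corresponding terms $\chi H$ converge uniformly. The terms $\chi f$ converge in $L^2$: approximate $S$ in $L^2$ by continuous functions, and use the uniform Lipschitz bound on $\phi_j^{-1}$. Hence $D\mathcal Tu_j\to D\mathcal Tu$ in $L^2_\loc$. Since $\mathcal K$ is compact, $\mathcal Tu_j\to\mathcal Tu$ in $\mathcal K$.

By the Schauder-Tychonoff theorem, $\mathcal T$ has a fixed point $u\in\mathcal K$. For this $u$ the right hand side of \eqref{divform} vanishes on $B_2$. As $g_y$ is invertible, \eqref{gauge} holds there. The modulus of continuity of $D\phi$ is given by \eqref{cont}. Undoing the rescaling proves Theorem \ref{Thm_exist}.\hfill$\Box$

\section{Proof of Theorems \ref{Thm_main} and \ref{Thm_compact}}\label{Sec_proofs}

\subsection{Proof of Theorem \ref{Thm_main} - Optimal regularity}
Let $\phi$ be given by Theorem \ref{Thm_exist}, so that (i) holds. Here ``controlled'' means depending only on $n,M,\omega$ and ${\rm dist}(q,\partial\Omega)$.

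The tensor $g_y=\phi^*g$ satisfies $|g_y|,|g_y^{-1}|\le4M$ and has a controlled modulus of continuity. By Lemma \ref{Lemma_cov}, $|\cR_y|\le C|\cR|\circ\phi$ and $\sigma_y\le C\sigma\circ\phi$. By \eqref{sigma}, the $L^{n,1}$ norm of $\sigma_y$ on a ball of radius $r$ is at most $C\bar\omega(r)$.

Given $p$, take $\epsilon$ from Theorem \ref{Thm_reg}, with $4M$ in place of $M$. There is then a radius $r\le\rho/4$, controlled apart from its dependence on $p$, such that for every $z\in B_\rho$ the pair $r\Gamma_y(z+r\,\cdot)$, $g_y(z+r\,\cdot)$ satisfies \eqref{small} with $\eta=g_y(z)$. Applying Theorem \ref{Thm_reg}, and covering $B_\rho$ by finitely many balls $B_{r/2}(z)$, gives \eqref{estimate}. If $\nabla g=0$, then $\partial g_y$ is bilinear in $g_y$ and $\Gamma_y$, so $|\partial^2g_y|\le C(|\partial\Gamma_y|+|\Gamma_y|^2)$. This proves (ii).

For (iii), the trace of \eqref{law} shows that $\psi$ solves \eqref{harmonic} with coefficients $\Gamma_z$. Thus $\Delta\psi$ is locally bounded, and $\psi\in W^{2,p}_\loc$. Suppose $\psi\in W^{j+1,p}_\loc$ with $1\le j\le m$. Since $p>n$, the space $W^{j,p}_\loc$ is an algebra containing $\Gamma_z\circ\psi$ and $D\psi$. So $\Delta\psi\in W^{j,p}_\loc$ and $\psi\in W^{j+2,p}_\loc$. By induction $\psi\in W^{m+2,p}_\loc$, and \eqref{law} gives $\Gamma_y\in W^{m,p}_\loc$.\hfill$\Box$

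\subsection{Proof of Theorem \ref{Thm_compact} - Uhlenbeck compactness}
The radius $\rho$ does not depend on $i$. Part (i) follows from Theorem \ref{Thm_main}(i) and the Arzel\`a-Ascoli theorem. The limit is a diffeomorphism onto its image because $|D\phi-I|\le\frac14$.

By \eqref{estimate}, $\Gamma_{y_i}$ is bounded in $W^{1,p}\cap L^{2p}$. Rellich's theorem and interpolation give the convergence of $\Gamma_{y_i}$ claimed in (ii). As $2<2p$, the quadratic terms of the curvature converge in $L^1$. So the curvatures converge as distributions, and hence weakly in $L^p$, where they are bounded.

In (iii) the $g_i$ are bounded and equicontinuous, so a subsequence converges locally uniformly. Then $\phi_i^*g_i\to\phi^*g$ uniformly, and weakly in $W^{2,p}$ by Theorem \ref{Thm_main}(ii). Christoffel's formula passes to the limit.

In (iv), a change of variables against a continuous test function shows that $\Gamma_i\circ\phi_i\rightharpoonup\Gamma\circ\phi$ in $L^2(B_\rho)$. By \eqref{law}, $D^2\phi_i$ is bounded in $L^2$, and \eqref{law} passes to the limit.\hfill$\Box$

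\section{Counterexamples - Proof of Theorem \ref{Thm_sharp}}\label{Sec_examples}

\subsection{Bounded curvature}
By (A5) and scaling, there are disjoint discs $D_k\subset\R^2$ shrinking to $0$, and functions $v_k\in C_c^\infty(D_k)$, such that
\[
\|\partial_1\partial_2v_k\|_{L^1}=1,\qquad\|\partial_1^2v_k\|_{L^1}+\|\partial_2^2v_k\|_{L^1}\le k^{-2}.
\]
Choose $f_k\in C_c(D_k)$ with $|f_k|\le1$ and $\int f_k\,\partial_1\partial_2v_k\ge\frac12$. Then $f=\sum f_k/k$ is continuous with compact support. There is no Lipschitz $1$-form $a$ with $\partial_1a_2-\partial_2a_1=f$ near $0$. Indeed, for all large $k$ this would give
\[
\frac1{2k}\le\int f\,\partial_1\partial_2v_k=\int\big(\partial_2a_2\,\partial_1^2v_k-\partial_1a_1\,\partial_2^2v_k\big)\le\frac{\|Da\|_{L^\infty}}{k^2}.
\]

Let $w\in C^1(\R^2)$ be the Newtonian potential of $f$. With any choice of signs, put
\[
g=e^{2w}\big((dx^1)^2+(dx^2)^2\big)+\sum_{j\ge3}\pm(dx^j)^2 .
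\]
The first factor has Gauss curvature $-e^{-2w}f$, so $\Riem(g)$ is continuous. Let $J$ be the parallel tensor defined by $J\partial_1=\partial_2$, $J\partial_2=-\partial_1$ and $J\partial_j=0$ for $j\ge3$.

Suppose $\Gamma_y$ is Lipschitz in some coordinates $y$ near $0$. By \eqref{law}, the transformation and its inverse are $C^{1,1}$. The tensors $g$ and $J$ are parallel, so their $y$-components are $C^{1,1}$. Choose a vector field $Z$ with constant $y$-components and $JZ\neq0$ at the origin, and put $e_1=JZ/g(JZ,JZ)^{1/2}$. The $1$-form $a=g(\nabla e_1,Je_1)$ is Lipschitz in $y$-coordinates, and hence in $x$-coordinates.

In $x$-coordinates $e_1=e^{-w}(\cos\vartheta\,\partial_1+\sin\vartheta\,\partial_2)$ for a Lipschitz function $\vartheta$, and one computes
\[
a=d\vartheta-\partial_2w\,dx^1+\partial_1w\,dx^2 .
\]
Thus $\partial_1a_2-\partial_2a_1=\Delta w=f$. Averaging over $x^3,\dots,x^n$ gives a Lipschitz solution in the plane, a contradiction. This proves (i).

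For $n=2$, mollifying $w$ exhibits $g$ as a $C^1$ limit of smooth metrics with uniformly bounded curvature near each point. So $g$ has two sided bounded curvature in the sense of \cite{KL}. As recalled there, isometries between Lipschitz Riemannian metrics are $C^{1,1}$. Hence no chart of any kind around $0$ represents the distance by a $C^{1,1}$ metric.

\subsection{Continuous metrics and $L^n$ connections}
Let $\eta=-2dx^1dx^2+\sum_{j\ge3}(dx^j)^2$ and $\ell=\log(1/|x|)$. For small $x\ne0$ put
\[
z(x)=\big(x^1/\ell,\ \ell x^2,\ x^3,\dots,x^n\big).
\]
Then $Dz=\Lambda(I+Q)$, where $\Lambda={\rm diag}(1/\ell,\ell,1,\dots,1)$ preserves $\eta$, and where $|Q|\le C/\ell$ and $|\partial Q|\le C/(|x|\ell)$. The metric $g_0=z^*\eta=(I+Q)^T\eta(I+Q)$ is smooth and flat away from $0$, with parallel coframe $dz^1,\dots,dz^n$. It satisfies
\begin{equation}\label{g0}
|g_0-\eta|\le C/\ell,\qquad|\partial g_0|\le C/(|x|\ell).
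\end{equation}
Also $|dz^1|\le C/\ell$, and $\det Dz\to1$ as $x\to0$.

For large $k$, choose smooth $\chi_k$ supported in the annulus $\Omega_k=\{2^k<\ell<2^{k+1}\}$, with $\|\chi_k\|_{L^p}=1$. Put
\[
g=e^{2f}g_0,\qquad f=\sum_k\lambda_k^{-2}\chi_k\sin(\lambda_kz^1).
\]
Let $P$ be the Kulkarni-Nomizu product of $g_0$ and $dz^1\otimes dz^1$. Since $dz^1$ is parallel for $g_0$, the formula for a conformal change of metric shows that the covariant curvature tensor of $g$ on $\Omega_k$ is
\[
\pm\chi_k\sin(\lambda_kz^1)\,P+O(1/\lambda_k),
\]
with a constant depending on $k$ but not on $\lambda_k$. The $x$-components of $P$ are $O(4^{-k})$ on $\Omega_k$. Its components in the coframe $dz$ are constant, and $P_{1313}\ne0$.

Choose each $\lambda_k$ so large that $|f|\le1/\ell$ and $|\partial f|\le1$ on $\Omega_k$, that $\|\chi_k\sin(\lambda_kz^1)\|_{L^p}\ge\frac12$, and that the error term has $L^p$ norm at most $4^{-k}$ in both frames. Then $g$ satisfies \eqref{g0}, which implies \eqref{logs}. Writing $|\cdot|_x$ and $|\cdot|_z$ for the norms of the components in the two frames, we have
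\begin{equation}\label{frames}
\int|\Riem(g)|_x^p\,dx<\infty,\qquad\int_{B_r}|\Riem(g)|_z^p\,dx=\infty\quad\text{for every small }r>0 .
\end{equation}
The distributional curvature has no part at $0$, because $|\Gamma|\le C/|x|$ and $n\ge3$.

Now suppose that $x=\phi(y)$ is as in (ii), and that $\Gamma_y\in W^{1,p}\subset L^{2p}$ near $0$. We may assume $n<s\le2p$. If a nowhere vanishing tensor $Z$ on a punctured ball is parallel for a connection in $L^s$, then $D\log|Z|\in L^s$. By Morrey's inequality, $Z$ is then bounded near the puncture.

We apply this twice. First, $g_y$ and $g_y^{-1}$ are bounded. So the connection of $g_0$ in $y$-coordinates differs from $\Gamma_y$ by at most $C|D(f\circ\phi)|\le C|D\phi|$, and lies in $L^s$. Secondly, the coframe $dz$ and its dual frame therefore have bounded $y$-components. Hence $|\cdot|_y$ is comparable to $|\cdot|_z$, and $dy$ is comparable to $dx$. Now $\Riem(\Gamma_y)\in L^p$ contradicts \eqref{frames}. This proves (ii).

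\subsection{Torsion}
Let $\Gamma^2_{12}$ be the Heaviside function of $x^1$, and let all other components vanish. As a matrix of $1$-forms, $\Gamma$ is a function of $x^1$ times $dx^1$, so $d\Gamma=\Gamma\wedge\Gamma=0$. If $\Gamma_y\in W^{1,1}$ near $0$, then $\nabla T\in L^1_\loc$ in $y$-coordinates, and by Lemma \ref{Lemma_cov} also in $x$-coordinates. But $\partial_1T^2_{12}$ is a nonzero measure carried by $\{x^1=0\}$. This proves (iii).\hfill$\Box$

\appendix
\section{Standard inequalities}

Let $n'=n/(n-1)$, $\|f\|_{L^{n',\infty}}=\sup_tt^{1/n'}f^*(t)$, and $1<p<\infty$. For (A1)--(A3) see \cite{Gr,St}.
\begin{enumerate}
\item[(A1)] $\int|f_1f_2|\le\int_0^\infty f_1^*f_2^*\,dt\le\|f_1\|_{L^{n',\infty}}\|f_2\|_{L^{n,1}}$. In particular $L^{n',\infty}\subset L^1$ on bounded sets.
\item[(A2)] Convolution with $|x|^{1-n}$ is bounded from $L^1(\R^n)$ to $L^{n',\infty}(\R^n)$.
\item[(A3)] (Calder\'on-Zygmund) $\|D^2(\Phi*f)\|_{L^p(\R^n)}\le C_p\|f\|_{L^p}$ for compactly supported $f$.
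\item[(A4)] A vector field $A\in L^1(B_1)$ with $\Div A,\Curl A\in L^p(B_1)$ satisfies
\[
\|A\|_{W^{1,p}(B_{1/2})}\le C_p\big(\|\Div A\|_{L^p(B_1)}+\|\Curl A\|_{L^p(B_1)}+\|A\|_{L^1(B_1)}\big).
\]
This follows from (A3) and the splitting $A=V+W$ used in Lemma \ref{Lemma_key}.
\item[(A5)] (Ornstein \cite{Or}) There is no constant $C$ such that $\|\partial_1\partial_2v\|_{L^1}\le C(\|\partial_1^2v\|_{L^1}+\|\partial_2^2v\|_{L^1})$ for all $v\in C_c^\infty(\R^2)$.
\end{enumerate}

\end{document}
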